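\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bA}{\mathbf A}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tK}{\widetilde K}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tP}{\widetilde P}
\newcommand{\tC}{\widetilde C}
\newcommand{\tB}{\widetilde{\mathcal B}}
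\newcommand{\tfC}{\widetilde{\mathfrak C}}
\newcommand{\hW}{\widehat W}
\newcommand{\Is}{I^{\sharp}}
\newcommand{\In}{I^{\natural}}
\newcommand{\IR}{\mathit{IR}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\Khr}{\widetilde{\mathit{Kh}}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A note on instanton homology and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a localization spectral sequence, over the field of two elements, from the framed instanton homology of the branched double cover of a link in $S^3$ to the reduced singular instanton homology of the link. More generally, we prove a Smith inequality in instanton homology for every double cover of a closed oriented three-manifold, branched or not. The argument carries Hendricks's approach to localization in real Floer homology over to gauge theory.
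\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Floer theories are now known to satisfy a version of Smith's inequality, which bounds the homology of a fixed set by that of the ambient space. Lidman and Manolescu proved one in monopole Floer homology for regular covers of rational homology spheres \cite{LM}. The localization theorems of Seidel--Smith \cite{SS} and Large \cite{Large} yield such inequalities for double covers in Heegaard Floer theory \cite{Hen12, Large, HLL, BP}, and there are counterparts for periodic links in Khovanov homology and its symplectic version \cite{StZ, BLM}.

For instanton homology the problem has, to our knowledge, remained open. The methods above require a Floer homotopy type or an exact Lagrangian model, and neither is available. Nor can one hope to borrow the answer from Heegaard Floer theory, since the two theories disagree in characteristic two \cite{Bhat, GME}. Equivariant gauge theory on branched covers has been used to compute Euler characteristics by Collin--Saveliev \cite{CS} and generators and gradings by Poudel--Saveliev \cite{PS}, and the maps induced by symmetries are studied in \cite{ADMT, DMT}. These works do not compare the Floer homology of a cover with that of its quotient.

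The gap is most visible for a link $K\subset S^3$. Its reduced Khovanov homology $\Khr(K)$ is, up to mirroring, the start of two instanton spectral sequences. That of Kronheimer and Mrowka \cite{KMunknot} ends at the singular instanton homology $\In(K)$, and that of Scaduto \cite{Scaduto} ends at the framed instanton homology $\Is(\Sigma_2(K))$ of the branched double cover. We know of no earlier inequality between the two targets. Unless otherwise indicated, all coefficients are in $\F=\Z/2\Z$.

Our starting point is a recent theorem of Hendricks \cite{Hen25} on the real Floer homology of Guth and Manolescu \cite{GM}. Let $R$ be an anti-symplectic involution of an exact symplectic manifold $M$, exchanging compact exact Lagrangians $L_0$ and $L_1$. Hendricks constructs a localization spectral sequence from $HF(L_0,L_1)$ to $HF(L_0,M^R)$. Her observation is that, once the pair is rewritten as $(L_0\times L_1,\Delta)$ in $M\times M^-$, the involution becomes an exchange of two factors. The normal directions to the fixed set are then a second copy of the tangent directions, and the usual obstruction to localization disappears.

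This suggests what to expect for instantons. Split $\Sigma_2(K)$ along a surface $\Sigma$ whose two sides are exchanged by the deck transformation $\tau$. Then $\tau$ acts anti-symplectically on the space $M$ of flat connections on $\Sigma$, and $M^R$ consists of flat connections on the orbifold $(\Sigma\times[-1,1])/\tau$. In the Atiyah--Floer dictionary, therefore, real Floer homology is singular instanton homology. This is only a heuristic, as $M$ is neither smooth nor exact, but we show that its prediction is correct.

\begin{thm}\label{thm:main}
For every nonempty based link $K\subset S^3$, there exists a spectral sequence with
\[
E_1\cong \Is(\Sigma_2(K))\otimes\F[\theta,\theta^{-1}],\qquad E_\infty\cong \In(K)\otimes\F[\theta,\theta^{-1}].
\]
In particular, $\dim\Is(\Sigma_2(K))\geq\dim\In(K)$.
\end{thm}

The inequality holds in any three-manifold, and in the presence of a second link.

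\begin{thm}\label{thm:general}
Let $Y$ be a closed connected oriented three-manifold, and let $p\colon\tY\to Y$ be any double cover branched along a nonempty link $K$. Let $J\subset Y\setminus K$ be a possibly empty link, and put $\tJ=p^{-1}(J)$. Then, for any basepoint on $K$,
\[
\dim\Is(\tY,\tJ)\geq\dim\In(Y,K\cup J).
\]
\end{thm}

As in \cite{Hen25}, the plan is to trade the given involution for an exchange of two factors. We make the trade with a cobordism. The splitting surface determines an orbifold cobordism $W$ from two copies of $(Y,K)$ to $\tY$, with an involution that exchanges the incoming ends and acts by $\tau$ on the outgoing end. Every invariant generator upstairs extends over $W$ as an instanton of energy zero. The linearized equations at this instanton have no kernel, and the involution acts by $-1$ on their cokernel. The Borsuk--Ulam theorem and a filtration by energy then show that the equivariant cobordism map is an isomorphism after localization.

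Several ingredients are adapted from elsewhere. The cobordism map is modeled on Seidel's equivariant pair-of-pants product \cite{Seidel}, which also underlies Large's theorem. The families parametrized by flow lines on spheres and the use of the energy filtration come from \cite{SS, Seidel}, and the local count plays the role of those in \cite{Seidel, ShZ}. Extending holonomy perturbations along a product region of a cobordism goes back to Floer; see \cite{BD}.

Branching along an unknot gives the case of ordinary covers.

\begin{cor}\label{cor:free}
Let $\tY\to Y$ be a connected regular unbranched cover whose degree $n$ is a power of two, and let $J\subset Y$ be a possibly empty link with preimage $\tJ$. Then
\[
n\cdot\dim\Is(\tY,\tJ)\geq\dim\Is(Y,J).
\]
\end{cor}

The factor $n$ cannot be lowered, as the cover $S^3\to L(n,1)$ shows. For the next two statements, let $\|\Delta_K\|$ be the sum of the absolute values of the coefficients of the symmetrized Alexander polynomial.

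\begin{cor}\label{cor:detect}
For every knot $K\subset S^3$ we have $\dim\Is(\Sigma_2(K))\geq\|\Delta_K\|$, and $\dim\Is(\Sigma_2(K))=1$ only if $K$ is the unknot. Thus framed instanton homology over $\F$ detects $S^3$ among branched double covers of knots.
\end{cor}

\begin{cor}\label{cor:twins}
If two knots $K,K'\subset S^3$ have homeomorphic branched double covers, then $\|\Delta_K\|\leq\dim\Khr(K')$. If moreover $K'$ is quasi-alternating, then $\|\Delta_K\|=\det K$, the degree of $\Delta_K$ is the genus of $K$, and $K$ is fibered if and only if $\Delta_K$ is monic.
\end{cor}

\begin{example}
For the torus knot $T_{3,5}$, both $\|\Delta_K\|$ and $\dim\Khr(K)$ equal $7$. Hence the Poincar\'e sphere has $\dim\Is=7$, in agreement with \cite{GME}. Over $\C$ the dimension is $1$. This recovers the $2$-torsion discovered by Bhat \cite{Bhat}, and shows that Theorem~\ref{thm:main} fails in characteristic zero. It also shows that the analogous inequality between $\widehat{HF}(\Sigma_2(K))$ and $\widehat{HFK}(K)$ is false.
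\end{example}

\begin{example}
Let $\tJ\subset S^3$ be a $2$-periodic link with quotient $J$ and quotient axis $A$. Theorem~\ref{thm:general} gives $\dim\Is(S^3,\tJ)\geq\dim\In(S^3,A\cup J)$, with the basepoint on $A$. This is an instanton analog of the inequality in \cite{StZ} between the Khovanov homology of $\tJ$ and the annular Khovanov homology of $J$.
\end{example}

\begin{rem}
A spectral sequence exists in the full setting of Theorem~\ref{thm:general}; see Theorem~\ref{thm:loc}. In that generality we prove only that the rank of its last page is at least $\dim\In(Y,K\cup J)$. We make no claim about covers of odd degree.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:review} collects the facts we use from instanton theory. Section~\ref{sec:real} introduces the splitting and the Floer homology of invariant connections. In Section~\ref{sec:proof} we build the cobordism and prove the localization theorem. In Section~\ref{sec:applications} we compare its target with $\In$ and deduce the results above.

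\section{Review of singular instanton homology}\label{sec:review}

We follow Kronheimer and Mrowka \cite{KMyaft, KMunknot, KMtait}, and recall only what is needed below.

\subsection{The instanton groups}

An oriented manifold $X$ of dimension three or four with a codimension-two submanifold $Z$ is regarded as an orbifold with cone angle $\pi$ along $Z$. A \emph{bundle} is an orbifold $SO(3)$ bundle $P$ with nontrivial isotropy along $Z$. For an automorphism $u$ of $P$, let $\eta(u)\in H^1(X\setminus Z;\F)$ be the obstruction to lifting $u$ to $SU(2)$. We say that $u$ has \emph{determinant one} if $\eta(u)=0$, and we call two connections \emph{equivalent} if they differ by such an automorphism. A connection is \emph{irreducible} if $\ad P$ has no nonzero parallel section. This holds exactly when no nontrivial determinant-one automorphism preserves it.

Let $Z$ be a link in a closed connected oriented three-manifold $Y$. Let $\omega$ be a one-manifold with boundary on $Z$, having an odd number of endpoints on some component. If $w_2(P|_{Y\setminus Z})$ is dual to $\omega$, then every connection on $P$ is irreducible. The Floer homology of the Chern--Simons functional $\CS$ on the space of equivalence classes is denoted $I^\omega(Y,Z)$. It has a relative $\Z/4$ grading, and up to isomorphism it depends on $\omega$ only through its class in $H_1(Y,Z;\F)$ \cite[Sections 3 and 4]{KMunknot}.

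\begin{define}
For a possibly empty link $J$, set $\Is(Y,J)=I^\omega(Y,J\sqcup H)$, where $H$ is a Hopf link in a small ball and $\omega$ is an arc joining its components. For a based link $K$, set $\In(Y,K)=I^\omega(Y,K\cup\ell)$, where $\ell$ is a meridian at the basepoint and $\omega$ is a short arc from $K$ to $\ell$. We write $\Is(Y)=\Is(Y,\emptyset)$ and $\In(K)=\In(S^3,K)$.
\end{define}

We use the following case of Floer's excision theorem.

\begin{thm}[{\cite[Theorem 5.6]{KMunknot}}]\label{thm:excision}
For $i=1,2$, let $(Y_i,Z_i,\omega_i)$ be a triple as above, and let $T_i\subset Y_i\setminus Z_i$ be a separating torus meeting $\omega_i$ once. Cut along the tori and reglue crosswise, obtaining triples $(Y_i',Z_i',\omega_i')$. Then
\[
I^{\omega_1}(Y_1,Z_1)\otimes I^{\omega_2}(Y_2,Z_2)\cong I^{\omega'_1}(Y'_1,Z'_1)\otimes I^{\omega'_2}(Y'_2,Z'_2).
\]
\end{thm}

In particular $\Is$ is multiplicative under connected sum. One has $\dim\Is(S^3)=1$ and $\dim\Is(S^1\times S^2)=2$ \cite[Section 7]{Scaduto}.

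\subsection{Perturbations and moduli spaces}

A cylinder function is an invariant function of the holonomies along finitely many thickened loops, averaged over the thickening. By a \emph{holonomy function supported in $U$} we mean a function $h(f_1,\dots,f_l)$, where $h$ is smooth and the $f_i$ are cylinder functions whose thickened loops lie in the open set $U$. Its gradient is a combination of the $\nabla f_i$ with bounded smooth coefficients, so it obeys the same estimates \cite[Proposition 3.7]{KMyaft}. The standard separation argument, which involves only loops in $U$, gives the following; see \cite[Section 5.5]{Donaldson} and \cite[Section 3]{KMyaft}.

\begin{lem}\label{lem:separate}
Let $U$ be connected. Holonomy functions supported in $U$ separate connections whose restrictions to $U$ are inequivalent. If $A|_U$ is irreducible and the one-form $b|_U$ is not $d_A$-exact, then one of them has nonzero derivative at $A$ along $b$.
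\end{lem}

We also use three analytic facts from \cite[Section 3]{KMyaft} and \cite[Sections 2 and 3]{KMunknot}.
\begin{enumerate}
\item[(A1)] The critical set of the perturbed functional is compact, and this remains true over compact families of perturbations.
\item[(A2)] The index of the linearized instanton equation is additive under gluing along nondegenerate critical points. On $S^1\times Y$ it equals $8\kappa$, where $\kappa=-\frac14p_1$.
\item[(A3)] Solutions of bounded energy, for a compact family of perturbations, converge subsequentially up to breaking and bubbling. A bubble lowers the index by at least four. Regular broken solutions can be glued. Thus, if all moduli spaces are regular, those of dimension zero are finite, and those of dimension one are compactified by once-broken solutions.
\end{enumerate}
The same holds for the marked connections of \cite[Sections 2 and 3]{KMtait}, where $\eta(u)$ is required to vanish only on a given open set, as long as stabilizers are trivial. Our singular sets are always smooth, so the smaller bubbles of that paper do not occur.

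\section{Real splittings and invariant connections}\label{sec:real}

Fix $p\colon\tY\to Y$, $K$ and $J$ as in Theorem~\ref{thm:general}. Let $\tau$ be the deck transformation, $\tK$ its fixed set, and $\epsilon\in H^1(Y\setminus K;\F)$ the class of the cover.

\subsection{The splitting and the bundle}

The class $\epsilon$ is dual to a compact, possibly nonorientable surface $F\subset Y$ with boundary $K$. After adding tubes we may take $F$ connected and transverse to $J$. Then $\Sigma=p^{-1}(F)$ is a closed connected surface, and it divides $\tY$ into two connected halves exchanged by $\tau$. It plays the role of the real Heegaard surface of \cite{GM}, although the halves need not be handlebodies.

Let $B$ be a small ball about the basepoint, meeting $F$ in a half-disk. Let $L\subset B$ be the closure, with axis $K$, of the two-strand braid with one crossing, and let $\omega$ be a radial arc from $K$ to $L$. Then $H=p^{-1}(L)$ is a Hopf link in the ball $p^{-1}(B)$. Its components are exchanged by $\tau$ and joined by the arc $p^{-1}(\omega)$. Each of them meets the disk $D=\Sigma\cap p^{-1}(B)$ transversely in two points.

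Let $P$ be the bundle of the triple $(Y,K\cup J\cup L,\omega)$. Its pullback $\tP$ is a bundle on $(\tY,\tJ\cup H)$. From now on, $Y$ and $\tY$ carry these orbifold structures and a $\tau$-invariant metric. The involution $\tau$ lifts canonically to $\tP$, acting on the fibers over $\tK$ by rotations through $\pi$. Choose a smooth function $s\colon\tY\to\R$ with $s\circ\tau=-s$ and $s^{-1}(0)=\Sigma$, which is the normal coordinate on a product collar $\{|s|\le2\}\cong\Sigma\times[-2,2]$. Put $U=\{s>1\}$.

\begin{lem}\label{lem:bundle}
The instanton homology of $\tP$ is $\Is(\tY,\tJ)$.
\end{lem}

\begin{proof}
Away from $\omega$ and the singular set, a connection on $P$ lifts to $SU(2)$, with limiting holonomy $-1$ around $\omega$ and traceless limiting holonomy around $K$. Its pullback has limiting holonomy $-1$ around both $p^{-1}(\omega)$ and $\tK$. So $w_2(\tP)$ is dual to $p^{-1}(\omega)+\tK$. On the other hand, $dp\colon T\tY\to p^*TY$, for the underlying manifolds, is an isomorphism off $\tK$ and twists once around it. Hence $[\tK]\in H_1(\tY;\F)$ is dual to $w_2(T\tY)+p^*w_2(TY)=0$.
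\end{proof}

Let $\tB$ be the space of equivalence classes of connections on $\tP$. Let $\cB$ be the space of $\tau$-invariant connections modulo $\tau$-invariant determinant-one automorphisms. Since stabilizers are trivial, $\cB$ injects into $\tB$.

An automorphism $u$ of $P$ pulls back to one of determinant one exactly when $\eta(u)\in\ker p^*=\{0,\epsilon\}$. Thus $\cB$ is a component of the space of connections on $Y$ marked by $Y\setminus F$. The usual configuration space of $P$ is a double cover
\begin{equation}\label{eq:cover}
\cB'\longrightarrow\cB,
\end{equation}
whose deck transformation is given by any $u$ with $\eta(u)=\epsilon$ \cite[Section 2.4]{KMtait}.

\subsection{Critical points}

Fix $y_0\in D\cap\tK$ and a loop $\mu\subset D$, based at $y_0$, around one point of $D\cap H$. A flat connection on $\tP$ has the Klein four-group as its holonomy on $p^{-1}(B)$. It therefore has the following property.
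\begin{equation}\tag{$*$}
\text{The holonomies along $\mu$ and $\tau\mu$ are distinct rotations through $\pi$.}
\end{equation}
For a holonomy function $f$ supported in $U$, put $\tilde f=f+f\circ\tau$. Critical points of $\CS+\tilde f$ are flat near $\{|s|\leq1\}$. Call $f$ \emph{admissible} if they all satisfy $(*)$. By (A1) this is an open condition in any finite-dimensional family, and $f=0$ is admissible. Two distinct rotations through $\pi$ fix no common nonzero vector. Hence, for admissible $f$, every critical point is irreducible on $\Sigma$, on $U$, and on $\tau U$.

\begin{lem}\label{lem:halves}
Let $f$ be admissible. Two critical points which are equivalent on $U$ and on $\tau U$ are equivalent. A solution of the linearized critical point equation which is exact on $U$ and on $\tau U$ is exact.
\end{lem}

\begin{proof}
By flatness, the two equivalences extend across the collar. There they agree, by irreducibility on $\Sigma$. The resulting automorphism has determinant one because $\Sigma$ is connected. The same argument applies to the two primitives of a linearized solution, which is closed on the collar.
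\end{proof}

\begin{lem}\label{lem:fixed}
Let $f$ be admissible. A critical point in $\tB$ which is fixed by $\tau$ lies in $\cB$.
\end{lem}

\begin{proof}
Suppose that $\tau'=u\tau$ preserves the critical point $A$, where $u$ has determinant one. Since $A$ is irreducible, $(\tau')^2=1$. Lift $u$ to a unit section $\hat u$ of the quaternion bundle $E=\underline\R\oplus\ad\tP$, and write $g^\tau$ for the action of $\tau$ on a section $g$. Then $\hat u\hat u^\tau$ is a constant $\pm1$.

Over a point of $\tK$, the map $\tau$ is conjugation by an imaginary unit quaternion $m$, and $\tau'$ is conjugation by $m'=\hat um$. There $\hat u\hat u^\tau=-(m')^2$. At $y_0$, the map $\tau'$ conjugates the holonomy along $\mu$ to that along $\tau\mu$, so $m'\neq\pm1$ by $(*)$. It follows that $\hat u\hat u^\tau=1$, and that $m'$ is imaginary along all of $\tK$.

Thus $g\mapsto\hat ug^\tau$ is an involution of $E$ covering $\tau$. Along $\tK$, an invariant section takes values in the plane $\{g:m'g=gm\}$. Along $\tJ\cup H$ it takes values in the plane fixed by the isotropy group. Elsewhere it is locally unconstrained, and $E$ has rank four. By counting dimensions on each stratum, a generic invariant section $g$ vanishes nowhere. After normalizing $g$ we have $\tau'=g\tau g^{-1}$, so $g^{-1}A$ is $\tau$-invariant.
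\end{proof}

\begin{lem}\label{lem:morse}
There is an admissible $f$ for which all critical points of $\CS+\tilde f$ on $\tB$ are nondegenerate.
\end{lem}

\begin{proof}
Starting from $f=0$, we make three small changes. At a critical point in $\cB$, the kernel of the Hessian on $\tB$ splits into an invariant and an anti-invariant part. By Lemma~\ref{lem:halves}, a nonzero element $b$ of either part is not exact on $U$. By Lemma~\ref{lem:separate}, $dg(b)\neq0$ for some $g$ supported in $U$.

If $b$ is invariant, then $d\tilde g(b)=2\,dg(b)\neq0$. By (A1), finitely many functions $g$ detect all such $b$. By Sard's theorem, adding a small generic combination of them makes the functional Morse on $\cB$.

There are now finitely many critical points in $\cB$, with pairwise inequivalent restrictions to $U$. Choose cylinder functions $f_1,\dots,f_l$ supported in $U$ which separate these points, and whose differentials are jointly injective on each anti-invariant kernel. Let $g=h(f_1,\dots,f_l)$, where near the image of each critical point $h$ is the squared distance to that image. The Hessian of $\tilde g$ is positive definite on the anti-invariant kernels. Adding a small positive multiple of $g$ therefore leaves the critical set in $\cB$ unchanged, and makes its points nondegenerate in $\tB$.

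The remaining critical points now form a compact set, on which $\tau$ acts freely by Lemma~\ref{lem:fixed}. If $c$ is one of them, then $c$ and $\tau c$ are inequivalent on $U$ by Lemma~\ref{lem:halves}. If $b\neq0$ is in the kernel of the Hessian at $c$, then one of $b$ and $\tau b$ is not exact on $U$. Choose $g$ supported in $U$ which detects that one and vanishes near the other of the points $c$, $\tau c$. Then $d\tilde g(b)\neq0$, and a second application of Sard's theorem finishes the proof.
\end{proof}

Fix such an $f$. Let $\tfC\subset\tB$ be the finite critical set, and let $\fC=\tfC\cap\cB$, which is the fixed set of $\tau$ in $\tfC$. Let $\tC$ and $C$ be the vector spaces with these bases.

\begin{define}
Write $\IR=H_*(C)$ for the Floer homology of the perturbed functional on $\cB$. Its differential counts instantons on $\R\times Y$, after a further small perturbation vanishing near $\fC$.
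\end{define}

\section{Proof of localization for instanton homology}\label{sec:proof}

This section is devoted to the following statement.

\begin{thm}\label{thm:loc}
There exists a spectral sequence of $\F[\theta,\theta^{-1}]$-modules with $E_1\cong\Is(\tY,\tJ)\otimes\F[\theta,\theta^{-1}]$ and $E_\infty\cong\IR\otimes\F[\theta,\theta^{-1}]$.
\end{thm}

\subsection{The cobordism}

Define
\[
\hW=\{(y,z)\in\tY\times\C:\Im z^2=s(y)\},\qquad q(y,z)=y,\qquad t(y,z)=-\Re z^2.
\]
Since $z^2=-t+is$, the map $(t,q)\colon\hW\to\R\times\tY$ is a double cover branched along $\{0\}\times\Sigma$. We use it to orient $\hW$. There are commuting orientation-preserving involutions
\[
\sigma(y,z)=(\tau y,\bar z),\qquad\iota(y,z)=(y,-z),
\]
and both lift canonically to $q^*\tP$. Pull back the product metric, and make it smooth by an invariant change within $\{|z|^2<1/2\}$.

Put $W=\hW/\sigma$. The fixed set $\tK\times\R$ of $\sigma$ misses the singular set of $\hW$, so the singular set of $W$ is a smooth surface. Over $t<0$, the two sheets of $\hW$ are distinguished by the sign of $\Re z$, and $\sigma$ preserves each. Over $t>0$, they are distinguished by the sign of $\Im z$, and $\sigma$ exchanges them. Hence $W$ has two incoming ends modeled on $Y$ and one outgoing end modeled on $\tY$. We identify the latter with the sheet $\Im z>0$. The involution $\iota$ exchanges the incoming ends and acts by $\tau$ on the outgoing end.

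A connection on $W$ will mean a $\sigma$-invariant connection on $q^*\tP$, taken modulo $\sigma$-invariant determinant-one automorphisms. In the language of \cite{KMtait}, it is marked by $\{\Im z\neq0\}$. We consider connections with incoming limits $a,a'\in\fC$ and outgoing limit $c\in\tfC$.

The set $q^{-1}(U\cup\tau U)$ consists of two copies of $\R\times U$ and two copies of $\R\times\tau U$, all with product metrics. So the expression
\[
G(\bA)=F_{\bA}+*_3\nabla\tilde f(\bA_t)
\]
makes sense on $\hW$. Here the second term is computed separately on each of the four strips, from $f$ or $f\circ\tau$, and is zero elsewhere. The equation $G(\bA)^+=0$ is invariant under $\sigma$ and $\iota$, and on the ends it is the downward gradient flow of the perturbed functional.

On $W$, $\R\times Y$ or $\R\times\tY$, define the \emph{energy} by
\[
\cE(\bA)=\lambda_0\int\bigl(|G(\bA)^-|^2-|G(\bA)^+|^2\bigr).
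\]
The integral is a Chern--Weil integral plus, for each strip, the integral of the $t$-derivative of a multiple of the perturbation. Thus $\cE$ is unchanged by deformations of $\bA$ with fixed limits. Choose the universal constant $\lambda_0>0$ so that the Chern--Weil term is $8\kappa$.

\begin{lem}\label{lem:weights}
There are functions $\rho\colon\fC\to\R$ and $\tilde\rho\colon\tfC\to\R$, with $\tilde\rho\circ\tau=\tilde\rho$, such that
\[
\ind-\cE=\begin{cases}
\rho(a)-\rho(a')&\text{on $\R\times Y$, from $a$ to $a'$},\\
\tilde\rho(c)-\tilde\rho(c')&\text{on $\R\times\tY$, from $c$ to $c'$},\\
\rho(a)+\rho(a')-\tilde\rho(c)&\text{on $W$, from $(a,a')$ to $c$}.
\end{cases}
\]
\end{lem}

\begin{proof}
By (A2), $\ind-\cE$ is additive and vanishes on loops. This defines $\rho$ and $\tilde\rho$ up to constants. Any two connections on $W$ become homotopic after paths are attached to the ends, so the constants can be chosen to give the third formula. Finally, $\tilde\rho\circ\tau-\tilde\rho$ is constant by symmetry, and the constant is zero because $\tau^2=1$.
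\end{proof}

\subsection{Solutions of energy zero}

For $a\in\fC$, choose an invariant representative and put $\bA_a=q^*a$. It is invariant under $\sigma$ and $\iota$, and $G(\bA_a)=0$.

Let $\hW_1,\dots,\hW_4$ be the open sets $\{\pm\Re z>0\}$ and $\{\pm\Im z>0\}$, which cover $\{z\neq0\}$. The map $(t,q)$ identifies each of them with the complement in $\R\times\tY$ of a closed half-line times $\Sigma$. So each contains one end of $\hW$, and is swept out by $t$-lines issuing from that end. The overlaps are four quadrants, each a copy of $\R\times\{s>0\}$ or $\R\times\{s<0\}$.

\begin{prop}\label{prop:unique}
The only connection on $W$ with $G=0$ and incoming limits $(a,a)$ is $\bA_a$.
\end{prop}

\begin{proof}
If $G(\bA)=0$, then the contraction of $F_{\bA}$ with $\partial_t$ vanishes. On each $\hW_j$, a temporal gauge therefore identifies $\bA$ with the pullback of its limit. Comparing these on the two upper quadrants, we see that the outgoing limit is equivalent to $a$ on $U$ and on $\tau U$. It equals $a$ by Lemma~\ref{lem:halves}.

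We thus have determinant-one automorphisms $u_j$ over $\hW_j$ carrying $\bA$ to $\bA_a$. They agree on the quadrants, where $\bA_a$ is irreducible. The resulting automorphism $u$ extends over $\{z=0\}$, since both connections are flat nearby. Up to homotopy, the smooth part of $\hW$ consists of four half-manifolds glued along the smooth part of $\Sigma$, which is connected. As $\eta(u)$ vanishes on each half, it vanishes. Finally, $u$ is $\sigma$-invariant because $\bA_a$ is irreducible.
\end{proof}

Let $\cD_a=(d_{\bA_a}^*,DG^+)$ be the linearized operator at $\bA_a$ on $W$. It is Fredholm by Lemma~\ref{lem:morse}.

\begin{prop}\label{prop:linear}
The operator $\cD_a$ is injective, and $\iota$ acts by $-1$ on its cokernel.
\end{prop}

\begin{proof}
It suffices to prove both statements on $\hW$ and then take $\sigma$-invariants.

Let $b$ be in the kernel. The function $\lambda\mapsto\cE(\bA_a+\lambda b)$ is constant. Since $G(\bA_a)=0$, its quadratic term gives $\|DG(b)^-\|=\|DG(b)^+\|=0$. On $\hW_j$, subtract an exact form from $b$ to remove its $dt$ component. Since $DG(b)=0$, what remains is independent of $t$ and solves the linearized critical point equation on $\tY$. It is exact, because $a$ is nondegenerate in $\tB$. Thus $b=d_{\bA_a}\xi_j$ on $\hW_j$.

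The $\xi_j$ agree on the quadrants by irreducibility. They extend over $\{z=0\}$, near which $\bA_a$ is flat and $b$ is closed. So $b=d_{\bA_a}\xi$ globally. On each slice of an end, irreducibility bounds the $L^2$ norm of $\xi$ by a constant times that of $b$. We may therefore integrate by parts, obtaining $\|b\|^2=\langle\xi,d_{\bA_a}^*b\rangle=0$.

It remains to show that the $\iota$-invariant part of the operator has index zero. This part is the corresponding operator on the orbifold $\hW/\iota$. That orbifold is obtained from $\R\times\tY$ by replacing $\Sigma\times D^2$ with $\Sigma\times(D^2/{\pm1})$, in a region where the connection is flat and pulled back from $\Sigma$. The translation-invariant operator on $\R\times\tY$ has index zero. By excision of indices, the replacement changes the index by an integer $e$ depending only on $a|_\Sigma$.

To compute $e$, make the replacement twice in $\Sigma\times S^2$. The result is the quotient of $\Sigma\times S^2$ by a half-turn of $S^2$. For the flat connection pulled back from $\Sigma$, the kernel and cokernel on $\Sigma\times S^2$ are spaces of twisted harmonic forms. The half-turn belongs to a circle action preserving the connection, so it acts trivially on them. Hence $2e=0$.
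\end{proof}

\subsection{The equivariant complex and the cobordism map}

Proposition~\ref{prop:linear} shows that invariant perturbations cannot in general achieve transversality. We instead use families, following \cite{SS, Seidel}.

Choose an integer $k_0\geq1+3\max(|\rho|,|\tilde\rho|)$, and put $N=2k_0$. For $x\in S^N$, let $\phi_t(x)$ be the unit vector in the direction of $(x_0,e^tx_1,\dots,e^{Nt}x_N)$. The rest points of this flow are the coordinate vectors $\pm v_j$. The flow commutes with the antipodal map and with the shift $(x_0,\dots,x_{N-1},0)\mapsto(0,x_0,\dots,x_{N-1})$. The points flowing from $v_0$ to $\pm v_k$ form the $k$-dimensional cell
\[
Q_k^\pm=\{x\in S^k:x_0>0,\ \pm x_k>0\},
\]
where $Q_0^-$ is empty.

We take perturbations in a Banach space built, as in \cite[Section 3]{KMyaft}, from a countable family of holonomy functions. We choose the family so that its gradients span a dense subspace at every point. At noncritical points, we require this of the members vanishing near the critical set.

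\begin{define}
\emph{Auxiliary data} consist of a perturbation $g$ on $\cB$, and of smooth families $g_x$ and $h_{t,x}$ of perturbations on $\tB$, for $x\in S^N$ and $t\in\R$, such that:
\begin{itemize}
\item $g$ and the $g_x$ vanish, together with their gradients, at the critical points;
\item $g_x$ is constant near each rest point, and $h_{t,x}$ is supported in $1<t<2$;
\item both families are invariant under the shift;
\item $g_{-x}=g_x\circ\tau$ and $h_{t,-x}=h_{t,x}\circ\tau$.
\end{itemize}
\end{define}

We always take the data $C^1$-small, so that critical points and indices are unchanged. On $\R\times Y$ we add $g$ to the functional. On $\R\times\tY$, for a parameter $x$, we add $g_{\phi_t(x)}$ at time $t$. Fix a cutoff $\chi$ which is $0$ for $t\leq1$ and $1$ for $t\geq2$. On $W$, for a parameter $x$, we add $\chi(-t)g$ on each incoming end and $\chi(t)g_{\phi_t(x)}+h_{t,x}$ on the outgoing end. The involutions $\tau$ and $\iota$ carry the equations for $x$ to those for $-x$. The energy $\cE$ is still defined using $G$ alone.

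\begin{lem}\label{lem:regular}
There are arbitrarily small auxiliary data for which the moduli spaces on $\R\times Y$, and the moduli spaces on $\R\times\tY$ and $W$ parametrized by each $Q_k^\pm$, are regular.
\end{lem}

\begin{proof}
The choice of $g$ and $g_{v_0}$ is the usual one \cite[Proposition 3.18]{KMyaft}. We proceed by induction on $k$. The complement in $S^k$ of $S^{k-1}$ and its shift is the disjoint union of $Q_k^+\cup Q_k^-$ and its antipodal image. So the data may be varied freely over $Q_k^+\cup Q_k^-$, subject to the first two conditions above, without affecting earlier stages. By the Sard--Smale theorem, it suffices to show that a cokernel element $\varphi$ orthogonal to all such variations is zero. We use unique continuation in $t$ on cylinders \cite[Section 7.1]{KMbook}.

On $\R\times\tY$, constant solutions are regular. A nonconstant solution never meets a critical point, by unique continuation. For $k\geq1$ the flow line $\phi_t(x)$ is embedded, so we may localize the variation near any time at which it is away from the rest points. Hence, at that time, $\varphi$ is orthogonal to the gradients of all allowed perturbations. As usual, gauge invariance makes it orthogonal to the gauge orbit as well. So $\varphi$ vanishes on a slice, and then everywhere.

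On $W$, varying $h_{t,x}$ shows in the same way that $\varphi=0$ for $t\geq1/2$. The region $\{|s|<1,\ |t|<1\}$ is connected and carries no perturbation, so $\varphi$ vanishes there by Aronszajn's theorem. The rest of $\{|t|<1\}\subset W$ is $(-1,1)\times(U\cup\tau U)$. The restriction of $\varphi$ to this set extends by zero to a solution of a cylindrical equation on $(-1,1)\times\tY$, which vanishes for $t\geq1/2$. Hence $\varphi=0$ for $|t|<1$, and then on the incoming ends.
\end{proof}

For such data and $0\leq k\leq N$, define $d_k\colon\tC\to\tC$ and $\Phi_k\colon C\otimes C\to\tC$ as follows. The coefficient of $c'$ in $d_kc$ counts, modulo simultaneous translation, pairs $(x,\bA)$ where $\bA$ is a solution on $\R\times\tY$ of index $1-k$ with incoming limit $c$. We require that either $x\in Q_k^+$ and the outgoing limit is $c'$, or $x\in Q_k^-$ and the outgoing limit is $\tau c'$. The coefficient of $c'$ in $\Phi_k(a\otimes a')$ counts, with the same convention, pairs $(x,\bA)$ on $W$ of index $-k$ with incoming limits $(a,a')$. By Lemma~\ref{lem:weights} the index determines the energy, so these counts are finite by (A3). The map $d_0$ is the Floer differential of $\tP$.

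Let $\partial$ be the tensor product differential on $C\otimes C$, and let $\sw$ exchange the factors. Then, for $k\leq N$,
\begin{equation}\label{eq:relations}
\sum_{i+j=k}d_id_j=0,\qquad\sum_{i+j=k}d_i\Phi_j=\Phi_k\partial+\Phi_{k-1}(1+\sw).
\end{equation}
Indeed, at an end of a one-dimensional moduli space, a solution on a cylinder splits off, and the flow line of $\phi$ is divided at a rest point $\pm v_i$, possibly its first or last one. The shift, together with the symmetry if the sign is negative, identifies the later piece with one of those counted above. This gives the left-hand sides. On the incoming ends of $W$ the equation does not depend on $x$, so only two kinds of pieces split off there in codimension one. One is a trajectory of index one with $i=0$, which gives $\Phi_k\partial$. The other is a constant solution over one of the two flow lines $Q_1^\pm$, which gives $\Phi_{k-1}(1+\sw)$.

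\begin{lem}\label{lem:small}
For sufficiently small auxiliary data, the following hold for all $x\in S^N$.
\begin{enumerate}
\item Every solution has $\cE\geq0$.
\item A solution on a cylinder with $\cE=0$ is constant.
\item A solution on $W$ with $\cE=0$ and incoming limits $(a,a)$ lies in a prescribed neighborhood of $\bA_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta$ be the size of the data, and let $G'$ be $G$ with the auxiliary terms added. For a solution, $\lambda_0\|G'\|^2$ differs from $\cE$ by at most a constant times the total variation in $t$ of the auxiliary perturbation. The flow lines of $\phi$ have bounded length, so
\[
0\leq\lambda_0\|G'\|^2=\cE+O(\delta).
\]
By Lemma~\ref{lem:weights}, $\cE$ lies in a fixed finite union of cosets of $\Z$. This proves (1).

Now take solutions with $\cE=0$ and $\delta\to0$. Then $\|G'\|\to0$, so no bubble or nonconstant trajectory can split off. A subsequence therefore converges, uniformly on segments of unit length, to a connection with $G=0$. The limit is constant on a cylinder, and it is $\bA_a$ in case (3) by Proposition~\ref{prop:unique}. The gradients of $g$ and $g_x$ are small and vanish at the critical points, so the exponential decay estimate near a nondegenerate critical point holds with uniform constants. On a whole cylinder it forces the solution to be constant. On $W$ it gives convergence in the Sobolev norm.
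\end{proof}

By (1), Lemma~\ref{lem:weights}, and the choice of $k_0$, the maps $d_k$ and $\Phi_k$ vanish for $k_0<k\leq N$. Since $N=2k_0$, the relations \eqref{eq:relations} say that $d=\sum_k\theta^kd_k$ is a differential, and that
\[
\Phi=\sum_k\theta^k\Phi_k\colon\bigl((C\otimes C)[\theta],\ \partial+\theta(1+\sw)\bigr)\longrightarrow\bigl(\tC[\theta],\ d\bigr)
\]
is a chain map. Write $d^0$ and $\Phi^0$ for the contributions of the solutions with $\cE=0$.

\begin{prop}\label{prop:count}
For small regular auxiliary data, $d^0=\theta(1+\tau)$. For $a\in\fC$ we have $\Phi^0(a\otimes a)=\theta^\nu a$, where $\nu=\dim\coker\cD_a$.
\end{prop}

\begin{proof}
A constant solution has index zero, so it is counted only in $d_1$, once for each of $Q_1^+$ and $Q_1^-$. This gives the first formula.

By Lemma~\ref{lem:small} and Proposition~\ref{prop:linear}, the solutions contributing to $\Phi^0(a\otimes a)$ are close to $\bA_a$ and have index $-\nu$. Note that $\nu\leq k_0$ by Lemma~\ref{lem:weights}. In the Coulomb slice at $\bA_a$, the equation for a parameter $x\in S^\nu$ reads
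\[
\cD_ab+\cN_x(b)=0.
\]
Both $\cN_x(0)$ and the Lipschitz constant of $\cN_x$ on a small ball are small, uniformly in $x$. For fixed $b$, the term $\cN_x(b)$ is continuous on all of $S^\nu$. To see this, note that $\phi_t(x)$ is continuous in $x$ uniformly on compact time intervals. The tail is dominated by that of $b$, because $\nabla g_x$ vanishes at $a$.

Since $\cD_a$ is injective, the contraction principle gives a unique small $b(x)$ solving the projection of the equation onto the image of $\cD_a$. The remaining component is a continuous map
\[
\psi\colon S^\nu\longrightarrow\coker\cD_a\cong\R^\nu,
\]
whose zeros correspond to the solutions near $\bA_a$. By symmetry and Proposition~\ref{prop:linear},
\[
\psi(-x)=\iota\,\psi(x)=-\psi(x).
\]
So $\psi$ is a section of the sum of $\nu$ copies of the tautological line bundle over $\R P^\nu$. This bundle has mod $2$ Euler number $1$.

A point of $S^\nu$ with $x_0x_\nu=0$ lies, up to sign and shift, in some $Q_k^\pm$ with $k<\nu$. The moduli space there has negative dimension, so $\psi$ has no such zero. The zeros in $Q_\nu^+\cup Q_\nu^-$ are transverse by regularity, and hence odd in number. As $\tau a=a$, they all contribute to the coefficient of $a$.
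\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\Delta$ be the differential of the mapping cone of $\Phi$, and let $\Delta^0$ be its part of energy zero. Assign weights by
\[
w(a\otimes a')=-\rho(a)-\rho(a'),\qquad w(c)=1-\tilde\rho(c),\qquad w(\theta)=1.
\]
By Lemma~\ref{lem:weights}, a term of $\Delta$ of energy $\cE$ raises the weight by $1-\cE$. So the entry of $\Delta$ from a generator $i$ to a generator $j$ is a polynomial of degree at most $1+w(i)-w(j)$. The entry of $\Delta^0$ is its part of exactly that degree. It follows that $(\Delta^0)^2=0$, and that any nonzero minor of $\Delta^0$ is the leading term of the corresponding minor of $\Delta$.

Now $\Delta^0$ is the differential of the cone of
\[
\Phi^0\colon\bigl((C\otimes C)[\theta],\ \theta(1+\sw)\bigr)\longrightarrow\bigl(\tC[\theta],\ \theta(1+\tau)\bigr).
\]
Over $\F(\theta)$, the homology of the source has basis $\{a\otimes a\}_{a\in\fC}$. The homology of the target has basis $\fC$, by Lemma~\ref{lem:fixed}. By Proposition~\ref{prop:count}, $\Phi^0$ is a quasi-isomorphism, so the rank of $\Delta^0$ is half the dimension of the cone. The rank of $\Delta$ is at least as large. Therefore $\Phi$ is a quasi-isomorphism over $\F(\theta)$, and hence over $\F((\theta))$.

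Choose a quasi-isomorphism $C\to\IR$, where $\IR$ has zero differential. Its tensor square is a quasi-isomorphism commuting with $\sw$. Filtering by powers of $\theta$, we see that over $\F((\theta))$ the source of $\Phi$ has the homology of $\bigl((\IR\otimes\IR)((\theta)),\theta(1+\sw)\bigr)$. This homology has dimension $\dim\IR$. Thus
\[
H_*\bigl(\tC((\theta)),d\bigr)\cong\IR\otimes\F((\theta)).
\]
Finally, filter $\tC((\theta))$ by powers of $\theta$. By Lemma~\ref{lem:bundle}, the $E_1$ page is $\Is(\tY,\tJ)\otimes\F[\theta,\theta^{-1}]$. Since $\tC[[\theta]]$ is free of finite rank over a discrete valuation ring, the spectral sequence stabilizes at a finite page. That page is free over $\F[\theta,\theta^{-1}]$, of rank the dimension just computed.
\end{proof}

\section{Applications to covering spaces}\label{sec:applications}

\subsection{Branched covers}

Theorems~\ref{thm:main} and~\ref{thm:general} follow at once from Theorem~\ref{thm:loc} and the next proposition.

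\begin{prop}
We have $\dim\IR\geq\dim\In(Y,K\cup J)$, with equality if $Y=S^3$ and $J=\emptyset$.
\end{prop}

\begin{proof}
Pull the perturbation back along \eqref{eq:cover}. This gives a complex $C'$ computing $I^\omega(Y,K\cup J\cup L)$, with an involution which acts freely on generators and has quotient $C$. By (A2), the degree of this involution is $8\kappa$ modulo $4$, where $\kappa$ is computed on the mapping torus of any automorphism $u$ with $\eta(u)=\epsilon$.

First consider the model case in which $K$ is the unknot $K_0\subset S^3$ and $J$ is empty. Up to mirroring, $K_0\cup L$ is the torus link $T_{2,4}$. Flat connections correspond to conjugacy classes of pairs of imaginary unit quaternions $\alpha,\beta$ with $(\alpha\beta)^2=-(\beta\alpha)^2$, that is, with $(\alpha\beta)^4=-1$. There are two such classes, with angles $\pi/4$ and $3\pi/4$ between $\alpha$ and $\beta$. They are nondegenerate because the orbifold fundamental group is finite. The involution changes the sign of $\alpha$, and so exchanges them.

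To find its degree, pull back to the double cover branched along all of $T_{2,4}$, a lens space with fundamental group $\Z/4$. There the holonomy is a rotation through $\pi/2$, so the bundle has $w_2=v\neq0$. The class $\epsilon$ pulls back to the nonzero class $\xi$ in degree one. The mapping torus has $w_2=v+\xi\,dt$. The Pontryagin square of $v$ vanishes for dimensional reasons, and that of $\xi\,dt$ vanishes because $\xi$ lifts to $\Z/4$. By Poincar\'e duality,
\[
p_1\equiv2\,v\,\xi\,dt\equiv2\pmod4.
\]
Downstairs $8\kappa$ is the negative of this number, so the involution has degree $2$. The differential therefore vanishes, and $\dim I^\omega(S^3,K_0\cup L)=2$.

In general, apply Theorem~\ref{thm:excision} to the triple defining $\In(Y,K\cup J)$ and to the model triple. Use the boundaries of tubular neighborhoods of the meridian $\ell$ and of $K_0$, identified by exchanging meridians with longitudes. The neighborhood of $\ell$ is replaced by a solid torus containing $L$, and the two neighborhoods together form $(S^3,H)$. Hence
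\[
\dim H_*(C')=2\dim\In(Y,K\cup J).
\]
The transfer sequence $0\to C\to C'\to C\to0$ gives $\dim H_*(C')\leq2\dim\IR$, which proves the inequality.

Suppose now that $Y=S^3$ and $J=\emptyset$. Then $\epsilon$ lifts to an integral class, so $\epsilon^2=0$. Outside $B$ we may therefore identify $\ad P$ with the flat bundle $\underline\R\oplus\R_\epsilon\oplus\R_\epsilon$, where $\R_\epsilon$ is the real line bundle of the cover. The parallel automorphism $\mathrm{diag}(-1,1,-1)$ has $\eta=\epsilon$. In the model case it extends over $B$ with $\eta=\epsilon$: on the orbifold ball $S^3\setminus B$, it differs from any global $u$ with $\eta(u)=\epsilon$ by a determinant-one automorphism, which is homotopic to the identity. Use this same extension for every $K$. The mapping torus is then flat outside $S^1\times B$, so $\kappa$ is the same as in the model case, and the involution has degree $2$. The projection $C'\to C$ thus identifies $C'_i$ with $C_{i\bmod2}$ for each $i\in\Z/4$, compatibly with the differentials. It follows that $\dim H_*(C')=2\dim\IR$.
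\end{proof}

\subsection{Unbranched covers}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The cover is a tower of double covers, so we may assume that $n=2$. Let $K$ be an unknot in a small ball missing $J$. Add the mod $2$ linking number with $K$ to the class of the cover. The resulting branched double cover is $\tY\#(S^1\times S^2)$. By definition $\In(Y,K\cup J)=\Is(Y,J)$, so Theorem~\ref{thm:general} gives
\[
2\dim\Is(\tY,\tJ)=\dim\Is(\tY\#(S^1\times S^2),\tJ)\geq\dim\Is(Y,J).\qedhere
\]
\end{proof}

\subsection{Knots in the three-sphere}

For a knot $K$, the group $\In(K;\C)$ is isomorphic to the instanton knot homology $\KHI(K)=\bigoplus_j\KHI(K,j)$ \cite[Proposition 1.4]{KMunknot}. The decomposition is symmetric in $j$, and its top nonzero summand is at $j=g(K)$ \cite{KMsutures}. That summand is one-dimensional exactly when $K$ is fibered, and the Euler characteristic of $\KHI(K,j)$ is, up to sign, the coefficient $a_j$ of $\Delta_K$ \cite{KMalex}. Combining Scaduto's spectral sequence, Theorem~\ref{thm:main}, and the universal coefficient theorem, we obtain
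\begin{equation}\label{eq:chain}
\dim\Khr(K)\geq\dim\Is(\Sigma_2(K))\geq\dim\In(K)\geq\dim_\C\KHI(K)\geq\|\Delta_K\|.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
The inequality is part of \eqref{eq:chain}. If $g(K)>0$, then $\KHI(K)$ is nonzero in the two distinct gradings $\pm g(K)$, so $\dim\Is(\Sigma_2(K))>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twins}]
The dimension of $\Is$ does not depend on orientation. So we may apply the first inequality of \eqref{eq:chain} to $K'$ and the others to $K$, which gives the first claim. If $K'$ is quasi-alternating, then by \cite{MO}
\[
\dim\Khr(K')=\det K'=\det K=|\Delta_K(-1)|\leq\|\Delta_K\|.
\]
All the inequalities used are then equalities. Hence $\dim_\C\KHI(K,j)=|a_j|$ for every $j$, and the remaining claims follow from the properties of $\KHI$ recalled above.
\end{proof}

\end{document}
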